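\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\eqs}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\ce}[1]{Eq.~(\ref{#1})}
\newcommand{\Gg}{\Gamma_{\gamma\gamma}}

\begin{document}

\title{Two-photon widths of $\eta_b$, $\eta_b'$ and $\eta_b''$ beyond Heavy-Quark Spin Symmetry from the $e^+e^-$ cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the breaking of Heavy-Quark Spin Symmetry in the widths $\Gg(\eta_b(nS))$ is fixed by the measured $e^+e^-\to b\bar b$ cross section and the $\eta_b$ mass, with no potential model. The pseudoscalar levels lie where the $b$-quark vacuum polarisation takes one common value, and their widths are inversely proportional to its slope there. We find $\Gg(\eta_b')/\Gg(\eta_b)=0.395(15)$ and $\Gg(\eta_b'')/\Gg(\eta_b)=0.272(16)$, which is 14\% and 18\% below the symmetry limit. The normalisation, derived through orders $\alpha_s^2$ and $\alpha_sv^2$, gives $\Gg(\eta_b)=500(35)$~eV. Combining it with lattice QCD, we predict $527(26)$, $208(13)$ and $144(11)$~eV for the three states.
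\end{abstract}
\maketitle

\section{Introduction}

The subject of this report is the two-photon width of the $\eta_b(nS)$ beyond the limit of Heavy-Quark Spin Symmetry (HQSS). Lansberg and Pham~\cite{LP} set $f_{\eta_b(nS)}=f_{\Upsilon(nS)}$ and obtained 560, 269 and 208~eV from the leptonic widths. We calculate the correction to this approximation, using only $e^+e^-$ data and one hyperfine splitting.

None of the three widths has been measured, but the ground-state mass is now known to be $9398.7(2.0)$~MeV. The $\Upsilon(1S)$ to $\Upsilon(4S)$ have masses $M_k=9.4604$, $10.0234$, $10.3551$, $10.5794$~GeV and leptonic widths $\Gamma_k=1.340(18)$, $0.612(11)$, $0.443(8)$, $0.272(29)$~keV~\cite{PDG}.

The best prediction for the ground state, $557(32)$~eV, comes from lattice QCD~\cite{HPQCDb}. We know of no lattice result for the excited states. Nonrelativistic QCD (NRQCD) with HQSS gives all three widths with 18\% errors~\cite{CLY}. Symmetry breaking has been computed at weak coupling~\cite{Penin,PS} and by solving the Schr\"odinger equation with an improved static potential~\cite{KPS,Chung}. A scheme which stabilises the two-loop series was proposed in~\cite{Maxia}, where the state-dependent matrix elements remain inputs.

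The work closest to ours is that of Gerasimov and Majewski~\cite{GM}, who related two-photon and leptonic widths of low-lying charmonia through level mixing by the contact spin-spin force. Burns~\cite{Burns} used the proportionality of hyperfine splittings to leptonic widths, and the vacuum polarisation was used to treat a contact interaction in positronium in~\cite{HLZ}. What we add is the sum over the whole measured spectrum, continuum included, and its matching to QCD.

Let $m$ and $Q$ be the quark pole mass and charge, $a=\alpha_s(m)/\pi$, $C_F=4/3$ and $\alpha=1/137.036$. For a total energy $W$ we write $E=W-2m$ and $\xi=E/m\sim v^2$. NRQCD factorisation~\cite{BBL} and the Gremm--Kapustin relation~\cite{GK} give
\eqs{\label{eq:fact}
\Gamma_n&=\frac{4\pi Q^2\alpha^2(M_n)}{m^2}\,F_e\,Z_n^V,\\
\Gg(\eta_b(nS))&=\frac{12\pi Q^4\alpha^2}{m^2}\,F_\gamma\,Z_n^P .}
Here $Z_n^{V,P}$ are the squared wave functions at the origin, in the $\overline{\rm MS}$ scheme at $\mu=m$. The short-distance factors are~\cite{LS,Guo,Jia}
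\eqs{\label{eq:F}
\ln F_e&=\ln c_e^2-\tfrac43\xi-\tfrac29C_Fa\xi,\\
\ln F_\gamma&=\ln|c_\gamma|^2-\tfrac43\xi
-\big(\tfrac{11}9+\tfrac{\pi^2}{12}+\tfrac83\ln2\big)C_Fa\xi .}
For $n_l$ light flavours~\cite{cv,CM,Abreu},
\eqs{\label{eq:c}
c_e&=1-\tfrac83a-(44.551-0.4074\,n_l)a^2,\\
{\rm Re}\,c_\gamma&=1+\tfrac{\pi^2-20}{6}a-(56.548+0.3765\,n_l-\ell)a^2,}
where $\ell=\frac23(0.7313\sum_qQ_q^2/Q^2+0.6470)$ comes from light-by-light diagrams. The terms $-\frac43\xi$ in \ce{eq:F} are equal, so that binding-energy effects cancel at order $v^2$ in the ratio of the two widths. The leading state dependence is therefore in $Z_n^P/Z_n^V$.

At leading order in the spin dependence, the $S$-wave Hamiltonians differ by a contact term,
\eqs{\label{eq:H}
H_P=H_V-g\,\delta^3({\bf r}),\qquad g=\frac{8\pi C_F\alpha_s}{3m^2}+\dots}
We make no assumption on the spin-independent potential. Let $G(E)=\sum_kZ_k^V/(E_k-E)$ be the Green function of $H_V$ at the origin. The Born series in $g$ is geometric, and the Green function of $H_P$ is $G/(1-gG)$, as for any point interaction~\cite{Alb}. Its poles and residues are given by
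\eqs{\label{eq:krein}
g\,G=1,\qquad Z^P=G^2/G' ,}
a prime denoting the derivative with respect to the energy. Since $G$ rises from $-\infty$ to $+\infty$ between consecutive vector levels, each gap contains exactly one pseudoscalar level.

In $D_s=3-2\epsilon$ space dimensions, $G=G_{\rm div}+G_r$ with~\cite{BKS}
\eqs{\label{eq:G}
G_{\rm div}&=\frac{m^2C_F\alpha_s}{16\pi\epsilon},\\
G_r&=\frac{m^2}{4\pi}\Big[i\beta+C_F\alpha_s\Big(\frac12-\ln\frac{-2im\beta}{\mu}\Big)+\dots\Big],}
where $\beta^2\simeq\xi$. The divergence does not depend on $E$. With $1/g_r=1/g-G_{\rm div}$, \ce{eq:krein} becomes $g_rG_r=1$ and $Z^P=(1-gG_{\rm div})^{-2}G_r^2/G_r'$.

Because of the pole, we need the $O(\epsilon)$ part of $g$. On an antisymmetric product of $k$ Pauli matrices, the angle-averaged spin-spin operator has an eigenvalue proportional to $1-(D_s-2k)^2/D_s$. The vector current has $k=1$ and the two-photon amplitude has $k=3$. Hence $g\propto[(D_s-6)^2-(D_s-2)^2]/D_s=\frac83(1+\frac83\epsilon+\dots)$. After minimal subtraction, $2gG_{\rm div}$ leaves the finite term $\frac89C_F^2\alpha_s^2$, so that
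\eqs{\label{eq:Z}
Z^P=\Big(1+\frac89C_F^2\alpha_s^2\Big)\frac{G_r^2}{G_r'} .}

This can be checked for a Coulomb potential. There, the finite part of $G_r$ at the $n$th pole is $\frac{m^2C_F\alpha_s}{4\pi}[L_n+\frac12+\frac2n-S_1(n)]$, with $L_n=\ln[n\mu/(mC_F\alpha_s)]$ and $S_1(n)=\sum_{j\le n}1/j$. To first order in $g$, \ce{eq:Z} then gives
\eqs{
\frac{Z_n^P}{Z_n^V}=1+\frac43C_F^2\alpha_s^2\Big[L_n+\frac2n-S_1(n)+\frac76\Big],}
which is the known result~\cite{PS}, constant included.

The function $G_r$ need not be computed, because it is measured. Define the $b$-quark vacuum polarisation by
\eqs{\label{eq:P}
P(W)=\frac{W^2}{3Q^2}\int\frac{ds}{s}\,\frac{R_b(s)}{s-W^2},}
where $R_b$ is the $b\bar b$ part of the $R$ ratio. A narrow resonance contributes $A_kW^2/(M_k^2-W^2)$, with $A_k=3\pi\Gamma_k/[Q^2\alpha^2(M_k)M_k]$. Near threshold, $P$ is the sum of a hard part, analytic in $E$, and of the NRQCD correlator:
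\eqs{\label{eq:match}
P=\frac83+\delta+\frac{6\pi^2}{m^2}F_e\,G_r,\qquad \delta=hC_Fa-4\xi .}
The residues of this expression agree with \ce{eq:fact}. The hard part is read off from the two-loop threshold expansion~\cite{KS,Hoang},
\eqs{
P={}&\tfrac83+\tfrac{3\pi}2i\beta-4\beta^2+C_Fa\big[\tfrac94-\tfrac{63}8\zeta_3+\tfrac{33}{32}\pi^2\\
&-\tfrac94\pi^2\ln2-\tfrac{3}2\pi^2\ln(-i\beta)\big]+\dots}
Subtracting the contribution of \ce{eq:G} at $\mu=m$, we get
\eqs{
h=\tfrac94-\tfrac{63}8\zeta_3+\tfrac9{32}\pi^2-\tfrac34\pi^2\ln2=-9.571 .}

Now put $D=P-\frac83$ and $\lambda=g_rm^2/(6\pi^2F_e)$. The pole condition reads $D=1/\lambda+\delta$, and its right-hand side depends on the level only at relative order $v^2$. The unknown coupling can thus be traded for the $\eta_b$ mass. The pseudoscalar levels $W_n$ are the solutions of
\eqs{\label{eq:level}
P(W_n)=P(M_{\eta_b}).}

For the residues, \ce{eq:match} gives
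\eqs{
\frac{6\pi^2}{m^2}F_e\frac{G_r^2}{G_r'}=\frac{(D-\delta)^2}{P'}=\frac{D^2}{P'}\,(1-2\lambda\delta+\dots).}
The derivatives of $F_e$ and $\delta$, which we dropped, contribute at most at relative order $(M_n-W_n)/m\sim v^4$. The term $2\lambda\delta$ is of order $\alpha_s^2$ or $\alpha_sv^2$, so in it we may use the lowest-order value $\lambda_0=\frac49C_Fa$. Inserting this and \ce{eq:Z} in \ce{eq:fact}, we arrive at our main result,
\eqs{\label{eq:main}
\Gg(\eta_b(nS))=\frac{2Q^4\alpha^2}{\pi}\,K_n\,\frac{\big[P(M_{\eta_b})-\frac83\big]^2}{P'(W_n)} .}
The short-distance factor is
\eqs{\label{eq:K}
\ln K_n&=\ln\frac{F_\gamma}{F_e}+\frac89C_F^2\alpha_s^2-2\lambda_0\delta\\
&=\frac{\pi^2-4}{3}\,a+(k_2+2\ell)\,a^2+k_v\,a\,\xi_n ,}
and Eqs.~(\ref{eq:F}) and (\ref{eq:c}) yield
\eqs{
k_2&=-19.733-1.568\,n_l+\tfrac89C_F^2(\pi^2-h)\\&=10.988-1.568\,n_l,\\
k_v&=C_F\big(\tfrac{23}9-\tfrac{\pi^2}{12}-\tfrac83\ln2\big)=-0.154 .}
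The one-loop term is the one used in~\cite{LP}.

The factorisation scale has disappeared from $K_n$. Indeed, $\ln|c_\gamma/c_e|^2$ contains $-\frac43C_F^2\alpha_s^2\ln(\mu/m)$, while $h$ contains $-\frac32\pi^2\ln(\mu/m)$, and the two cancel in \ce{eq:K}. Two numerical cancellations also occur. For $n_l=4$, the two-loop coefficient $-26.0$ of $\ln|c_\gamma/c_e|^2$ (without $\ell$) becomes $k_2=4.72$. The coefficient $-4.89$ of $a\xi$ in $\ln(F_\gamma/F_e)$ becomes $-0.154$, so that the pole mass hardly matters.

In ratios of widths, all state-independent corrections drop out, known or not:
\eqs{\label{eq:ratio}
\frac{\Gg(\eta_b(nS))}{\Gg(\eta_b)}=\frac{P'(M_{\eta_b})}{P'(W_n)}\Big[1+k_va\,\frac{W_n-M_{\eta_b}}{m}\Big].}
The bracket differs from unity by at most $0.2\%$. Near a resonance $D=B/(M_n-W)+\hat D+\dots$, so that $D^2/P'=B(1+2\hat D/D+\dots)$ with $B\propto\Gamma_n$. The first term is HQSS. The $O(v^2)$ relative error of \ce{eq:level} on the splitting $M_n-W_n$ affects only the second.

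Equation~(\ref{eq:main}) contains the corrections of order $\alpha_s$, $\alpha_s^2$, $v^2$ and $\alpha_sv^2$, and the contact interaction to all orders in the spin-independent potential. It omits three kinds of terms:
(i) state-independent terms of order $\alpha_s^3$ and $\Lambda_{\rm QCD}^2/m^2$ (for the latter see~\cite{Chung}), which cancel in \ce{eq:ratio};
(ii) terms of order $\alpha_s^2v^2$ and $v^4$, including relativistic corrections to the symmetry breaking;
(iii) the non-contact part of the spin-spin potential.
We estimate each of them below.

\section{Results}

Above the $\Upsilon(4S)$ we take $R_b=0.30(4)$ between 10.62 and 11.24~GeV, and $R_b=0.37(2)$ beyond. With the four resonances and $\alpha^2/\alpha^2(M_k)=0.931$, this reproduces within errors the four moments of $R_b$ in~\cite{Chet}, which use BaBar data in the first interval and perturbative QCD in the second. With $W$ in GeV, \ce{eq:P} becomes
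\eqs{\label{eq:Pnum}
P={}&\sum_{k=1}^4\frac{A_kW^2}{M_k^2-W^2}-0.90\ln\Big(1-\frac{W^2}{10.62^2}\Big)\\
&-0.21\ln\Big(1-\frac{W^2}{11.24^2}\Big),}
where $A_k=0.21005$, $0.09055$, $0.06344$, $0.03813$. The solutions of \ce{eq:level} are listed term by term in Table~\ref{tab:P}.

\begin{table}[h]
\begin{tabular}{lrrr}
\hline\hline
 & $\eta_b$ & $\eta_b'$ & $\eta_b''$\\ \hline
$W_n$ (GeV) & 9.3987 & 9.99714 & 10.33653\\ \hline
$\Upsilon(1S)$ & 15.946 & $-2.010$ & $-1.294$\\
$\Upsilon(2S)$ & 0.659 & 17.211 & $-1.517$\\
$\Upsilon(3S)$ & 0.297 & 0.870 & 17.640\\
$\Upsilon(4S)$ & 0.143 & 0.318 & 0.802\\
continuum & 1.628 & 2.284 & 3.042\\ \hline
$P(W_n)$ & 18.673 & 18.673 & 18.673\\
$P'(W_n)$ (GeV$^{-1}$) & 263.5 & 666.1 & 965.2\\
$D^2/P'$ (GeV) & 0.9725 & 0.3847 & 0.2654\\
\hline\hline
\end{tabular}
\caption{Contributions to \ce{eq:Pnum} at the three levels. Extra digits are kept so that the arithmetic can be checked.}\label{tab:P}
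\end{table}

The excited-state splittings come out as $26(3)$ and $19(4)$~MeV, the errors being of relative size $\xi_n-\xi_1$. The first agrees with the Belle value $24.3^{+4.0}_{-4.5}$~MeV~\cite{Belle}. Its ratio to the $1S$ splitting, $0.43$, agrees with the lattice value $0.445(28)$~\cite{Dowdall}.

With $m=4.8$~GeV and $\alpha_s(m)=0.215$, \ce{eq:ratio} gives
\eqs{\label{eq:res}
\frac{\Gg(\eta_b')}{\Gg(\eta_b)}&=0.395\pm0.009_{\rm data}\pm0.012_{\rm th},\\
\frac{\Gg(\eta_b'')}{\Gg(\eta_b)}&=0.272\pm0.007_{\rm data}\pm0.014_{\rm th}.}
HQSS gives $\Gamma_n/\Gamma_1=0.457$ and $0.331$, and Ref.~\cite{LP} has $0.48$ and $0.37$. The suppression arises because the attraction in \ce{eq:H} transfers strength from upper to lower levels. The whole spectrum is needed to find its size. For the $\eta_b'$, $1S$--$2S$ mixing alone gives a first-order shift of $-2(M_1-M_{\eta_b})(1+\Gamma_2/\Gamma_1)/(M_2-M_1)=-32\%$, and the higher states cancel more than half of it.

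The data errors in \ce{eq:res} come from the narrow leptonic widths (2.3\% for both ratios), the region above open threshold (0.5\% and 1.4\%) and $M_{\eta_b}$ (0.5\% and 0.6\%). Two estimates are added in quadrature for the terms (ii). First, using $\lambda\simeq1/D=0.0625$ instead of $\lambda_0=0.0406$ in \ce{eq:K} changes the ratios by $8(\lambda-\lambda_0)(\xi_n-\xi_1)=2.2\%$ and $3.4\%$. Second, a relative correction $\xi_n-\xi_1$ to the symmetry breaking itself amounts to $1.8\%$ and $3.8\%$.

The terms (iii) are small. At one loop, the spin-spin potential in momentum space is proportional to $1+\kappa\ln(q^2/\bar q^2)$, with $\kappa=(n_l/6-1/8)\alpha_s/\pi$~\cite{PTN}. This is about $0.06$ for $\alpha_s=0.35$. As $g$ is fixed by the $\eta_b$ mass, $\bar q$ is defined so that the logarithm averages to zero in the $1S$ state.

We can compute its effect on the $\eta_b'$ in the Coulomb limit. Integrated against a spherical function $f(r)$, the contact term gives $f(0)$ and the logarithm gives $2\int dr\,\ln(\bar qre^{\gamma_E-1})\,df/dr$. Let $x=mC_F\alpha_sr$. Then $|\psi_1|^2\propto e^{-x}$ implies $\bar q=e\,mC_F\alpha_s$. If $\int dx\,x^{s-1}f=\Gamma(s)N(s)$, the two integrals equal $N(0)$ and $-2\,dN/ds|_{s=0}$.

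For the ratio of widths we need $f=f_2-f_1$, where $f_n=\hat G_n(r,0)\psi_n(r)/\psi_n(0)$ and $\hat G_n$ is the reduced Coulomb Green function. In units of $m^2C_F\alpha_s/4\pi$, and with $y=x/2$,
\eqs{
f_1={}&e^{-x}\big[\tfrac1x-\ln x-\gamma_E+\tfrac52-\tfrac x2\big],\\
f_2={}&e^{-y}\big(1-\tfrac y2\big)\big[\tfrac1{2y}-\big(1-\tfrac y2\big)(\ln y+\gamma_E)\\
&\qquad\qquad\quad+\tfrac34-\tfrac{13}8y+\tfrac18y^2\big].}
Integrating term by term, we find $N=\ln2-\frac32+s(\frac12\ln^22-\frac7{16})+O(s^2)$. The symmetry breaking is thus multiplied by $1-0.49\kappa$, which moves the ratio by $0.4\%$.

A long-range spin-spin force is limited by the $P$-wave hyperfine splittings, which vanish within about 1.5~MeV~\cite{PDG}. Twice this energy over the level spacing is $0.5\%$. We have assigned 1\% to the terms (iii) in both ratios.

We turn to the normalisation. Leaving out $\ell$ for the moment, \ce{eq:K} gives $\ln K_1=0.134+0.022$, and \ce{eq:main} gives $\Gg(\eta_b)=476(31)$~eV. To estimate the third order, we make the replacements
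\eqs{
D&\to D+\tfrac32\pi^2C_Fa\ln t,\\
k_2&\to k_2-\tfrac43\pi^2C_F^2\ln t,}
which leave \ce{eq:main} unchanged through order $\alpha_s^2$. Varying $t$ and the scale of $\alpha_s$ independently by factors of two changes the width by between $-6\%$ and $+4\%$. The error quoted combines 6\% from this source, 2\% for power corrections and 1.7\% from the data.

The light-by-light term is enhanced for bottomonium, since $\sum_qQ_q^2/Q^2=10$. It multiplies the widths by $e^{2\ell a^2}=1.051(25)$, where we allow a 50\% error on the correction for higher orders and the charm mass. Hence $\Gg(\eta_b)=500(35)$~eV.

Charmonium offers a harder test of \ce{eq:main}. We use leptonic widths of 5.53, 2.33 and 0.26~keV for the $J/\psi$, $\psi(2S)$ and $\psi(3770)$~\cite{PDG}, with $\alpha^2/\alpha^2(M_k)=0.957$. We take $R_c=1.47$ above 3.96~GeV, which reproduces the lowest moment in~\cite{KSS}. Then $P=10.26$ and $P'=84.7$~GeV$^{-1}$ at $M_{\eta_c}=2.9841$~GeV. For $\alpha_s=0.35$, and without $\ell$, we get $\Gg(\eta_c)=6.1$~keV. The lattice value is $6.79(6)$~keV~\cite{HPQCDc}. Scaled as $\alpha_s^3$ or as $1/m^2$, this 10\% difference would become 2.4\% or 1\% for the $\eta_b$, well inside our error. The $2S$ splitting comes out as 42~MeV, against the measured 48~MeV.

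Two adjustments are needed to compare with the $\eta_b$ lattice result~\cite{HPQCDb}. That work converts its form factor to a width with $1/\alpha=133.1$. Real photons couple with $\alpha(0)$, because vacuum polarisation on an on-shell photon line is absorbed by charge renormalisation. We therefore rescale its value to $525(30)$~eV. It also contains only quark-line connected diagrams, and so must be compared with our $476(31)$~eV. The two agree at $1.2\sigma$ and average to $502(22)$~eV. Restoring the light-by-light factor and using \ce{eq:res}, we obtain
\eqs{\label{eq:final}
\Gg(\eta_b)&=527\pm26~{\rm eV},\\
\Gg(\eta_b')&=208\pm13~{\rm eV},\\
\Gg(\eta_b'')&=144\pm11~{\rm eV}.}

\begin{table*}[t]
\begin{tabular}{ccccccc}
\hline\hline
$\Gg$ & This paper, \ce{eq:main} & This paper, with lattice & Lan.~\cite{LP} & Chu.~\cite{CLY} & Kiy.~\cite{KPS} & Col.~\cite{HPQCDb}\\ \hline
$\eta_b$ & $500\pm35$ & $527\pm26$ & 560 & $512^{+96}_{-94}$ & $540\pm150$ & $557\pm32$\\
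$\eta_b'$ & $198\pm16$ & $208\pm13$ & 269 & $235\pm43$ & - & -\\
$\eta_b''$ & $136\pm12$ & $144\pm11$ & 208 & $170\pm31$ & - & -\\
\hline\hline
\end{tabular}
\caption{Two-photon widths in eV from this work and from earlier calculations. The lattice value is shown as published.}\label{tab:res}
\end{table*}

\section{Conclusion}

The spin-spin force responsible for the $\Upsilon$--$\eta_b$ splitting acts at the point where the quarks annihilate. Its effect on the two-photon widths is therefore governed by the vacuum polarisation, which is measured. This leads to Eqs.~(\ref{eq:level}), (\ref{eq:main}) and (\ref{eq:ratio}), in which no wave function, static potential or factorisation scale appears.

The gain is largest for the excited states (see Table~\ref{tab:res}). Their widths relative to the $\eta_b$ are predicted to 4\% and 6\%, and their absolute widths to 6\% and 8\%, compared with 18\% in~\cite{CLY}. The correction to HQSS is negative, opposite in sign to the binding-energy shift of~\cite{LP}. For the ground state, our 7\% error improves on the continuum results in Table~\ref{tab:res}. It does not by itself improve on the lattice, although the combination does. The errors from uncalculated orders are estimates and not bounds.

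The same mechanism bears on the $\eta_c'$ puzzle recalled in~\cite{LP}. With the charm inputs above, \ce{eq:ratio} lowers $\Gg(\eta_c')/\Gg(\eta_c)$ from 0.42 to 0.33. Normalised to the lattice, this gives $\Gg(\eta_c')=2.2$~keV with an error of about 25\%, closer to the CLEO value of $1.3(6)$~keV~\cite{CLEO}. A lattice calculation of the $\eta_b'$ form factor would test \ce{eq:res} directly.

\end{document}
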